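\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\ep}{\epsilon}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\appeal}{\mathsf{Appeal}}

\title{A Short Proof of the Smoothed Lower Bound for Policy Iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christ and Yannakakis constructed Markov Decision Processes with $N$ states on which Howard's Policy Iteration takes $2^{\Omega(N^{1/3})}$ iterations, however the nonzero parameters are perturbed within radius $1/N$. We give a short, self-contained proof of a stronger statement. Our MDP has at most three actions per state and a single nonzero reward, and it requires $2^{\Omega(\sqrt N)}$ iterations under all perturbations within a radius of order $1/\sqrt N$. The bound holds for the total reward, average reward and reachability criteria. A variant with more actions tolerates perturbations of constant size.
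\end{abstract}

\section{Introduction}

A \emph{Markov Decision Process (MDP)} describes an agent who moves among finitely many states. In each state the agent picks an action, which determines a reward and the distribution of the next state \cite{Puterman}. A standard method for finding an optimal policy is Howard's \emph{Policy Iteration} \cite{Howard}, also called \emph{Greedy PI}. It evaluates the current policy, lets every state switch to the action that now looks best, and repeats.

Greedy PI is strongly polynomial when rewards are discounted by a fixed factor \cite{Ye}, but not in general. Melekopoglou and Condon \cite{MC} gave exponential lower bounds for variants that switch one state at a time. Fearnley \cite{Fearnley}, building on Friedmann's construction for parity games \cite{Friedmann}, gave one for Greedy PI itself. Recently Zhong and Ye \cite{ZY} obtained exponential bounds for deterministic MDPs with a constant number of actions per state. These are all worst-case results, about instances with exactly specified parameters.

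Smoothed analysis \cite{ST} asks whether hard instances remain hard when their parameters are slightly perturbed. For deterministic MDPs and games, some algorithms, including a variant of PI, have polynomial smoothed complexity \cite{LS,ACL}. For Greedy PI on general MDPs, Christ and Yannakakis \cite[Theorem 3]{CY} showed that the answer is negative. They built MDPs with $N$ states and parameters in $[-2,2]$ on which, for large $N$, the algorithm takes at least $2^{\sqrt[3]{N/6}}$ iterations after \emph{every} perturbation of the nonzero parameters by at most $1/N$. Their proof passes through three constructions. The first is a binary counter for a modified algorithm, the second adds timers that make Greedy PI follow the counter, and the third replaces the exponentially large and small parameters by gadgets. We know of no other proof of this theorem.

\subsection{Our Results}

We prove the theorem of Christ and Yannakakis, in the same perturbation model, with one construction and three short propositions. The lower bound improves to $2^{\sqrt{N/2}}-2$ iterations, the perturbation radius grows to order $1/\sqrt N$, and no state has more than three actions (Theorem~\ref{thm:main}). As in \cite{CY}, the result covers both total and average reward.

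Two questions left open in \cite{CY} are settled along the way. Our MDP is in effect a reachability MDP, so the smoothed lower bound holds for that criterion too (Corollary~\ref{cor:reach}). Also, perturbations of constant size do not make Greedy PI polynomial: a variant of the construction needs $2^{\Omega(\sqrt N)}$ iterations under all perturbations within radius $1/20$ (Theorem~\ref{thm:constant}).

\subsection{Outline of proof techniques}

The MDP is a chain of levels with one bit each. A level receives a pair of states and produces a new pair. The difference in value within the new pair is a multiple of the difference within the old one. The multiplier is small and positive if the bit is 1, and negative and much larger in magnitude if the bit is 0. Thus the difference at the last pair $(x_0,y_0)$ carries two pieces of information. Its sign is the parity of the number of zeros, and its order of magnitude is the number of zeros.

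A bit that is 0 points to $x_0$ or to $y_0$. The parity changes in every iteration, so such a bit always finds that it has picked the worse of the two, and it is tempted to pick the other. The action that sets the bit to 1 is slowed down so that it beats this temptation only when at most one lower bit is 0. This rule by itself makes the bits count. No timers are needed, and there are no large or small rewards to simulate. Perturbations affect only the sizes of the multipliers, and we need their products only up to a constant factor.

Several ingredients come from earlier work. The chain with a multiplicative recurrence is adapted from Melekopoglou and Condon \cite{MC}; its robustness under single-switch rules was shown in \cite[Section 5]{CY}. Lowering the appeal of an action by a path that usually returns to its origin is a device from \cite{MC,CY}, and Fearnley \cite{Fearnley} uses a self-loop for the same purpose. Holding a bit back by offering it more appealing switches is the idea behind the deceleration lanes of \cite{Friedmann,Fearnley}. What is new here is that one pair of states, produced by the counter itself, supplies these switches and also signals when to carry.

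\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:main} contains the entire proof of the main theorem. Sections~\ref{sec:reach} and~\ref{sec:constant} give the extensions to reachability and to constant perturbations.

\section{Preliminaries}\label{sec:prelim}

Taking action $a$ in state $s$ earns reward $r(s,a)$ and leads to state $s'$ with probability $p(s'\mid s,a)$. A \emph{sink} is a state without actions. A \emph{policy} selects one action in every other state. In all our MDPs, every policy reaches a sink with probability 1. Under the \emph{total reward} criterion, the \emph{value} $\val(s)$ of a state under a given policy is the expected sum of the rewards collected from $s$. The \emph{appeal} of an action is
\[
\appeal(s,a)=r(s,a)+\sum_{s'}p(s'\mid s,a)\,\val(s'),
\]
and its \emph{advantage} is $\appeal(s,a)-\val(s)$. The selected action has advantage 0. In one iteration of Greedy PI, every state that has an action of positive advantage switches to an action of greatest advantage. The algorithm stops when there is no such state, and the policy is then optimal. In our runs the best action of a switching state is unique, so tie-breaking plays no role.

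Under the \emph{reachability} criterion there are no rewards, and the value of a state is the probability of reaching a target sink. Under the \emph{average reward} criterion, Greedy PI compares actions first by the long-run average reward (the \emph{gain}) of the next state, and then by appeal, computed with the \emph{bias} in place of $\val$ \cite{Puterman}.

\paragraph{Smoothed model.}
We use the structured model of \cite{CY}. A \emph{perturbation of radius $\sigma$} changes each nonzero reward and each nonzero transition probability by at most $\sigma$, in such a way that the probabilities of each action still form a distribution. Parameters that are zero remain zero. Our bounds hold for every such perturbation, and hence in expectation under any distribution on them.

\section{A smoothed lower bound under the total and average reward criteria}\label{sec:main}

\subsection{Construction}

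Let $n\ge2$ be even, and set
\[
\ep=\frac1{250},\qquad \sigma=\frac{\ep}{10n}.
\]
The MDP $M_n$ has a sink $x_n$, and a state $y_n$ whose only action moves to $x_n$ with reward 1. All other rewards are zero. For each $k=1,\dots,n$ there is a \emph{level} $k$, shown in Figure~\ref{fig:level}, with the following states.
\begin{itemize}
\item $x_{k-1}$ has one action. It moves to $y_k$ with probability $q_k=\frac12-\ep$, and otherwise to $x_k$.
\item $y_{k-1}$ has one action. It moves to $s_k$ with probability $p_k=\frac12$, and otherwise to $x_k$.
\item $s_k$ has three deterministic actions. Its two \emph{off actions} move to $x_0$ and to $y_0$. Its \emph{on action} enters the delay path of $s_k$.
\item The \emph{delay path} consists of $\max\{k-2,0\}$ states and ends in $y_k$. Each of these states advances along the path with probability $\ep$, and otherwise returns to $s_k$. For $k\le2$ the on action moves straight to $y_k$.
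\end{itemize}
The number of states is $N=3n+2+(n-1)(n-2)/2=(n^2+3n+6)/2$. Under any policy, every state other than $x_n$ has a path to some $x_j$ or $y_j$, and from there to $x_n$. So every policy reaches the sink with probability 1.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,
  st/.style={circle,draw,minimum size=9mm,inner sep=0pt},
  dl/.style={circle,draw,minimum size=3mm,inner sep=0pt}]
\node[st] (xa) at (0,0) {$x_{k-1}$};
\node[st] (ya) at (0,2.6) {$y_{k-1}$};
\node[st,very thick] (s) at (2.6,2.6) {$s_k$};
\node[dl] (c1) at (4.6,2.6) {};
\node (dots) at (6,2.6) {$\cdots$};
\node[dl] (c2) at (7.4,2.6) {};
\node[st] (yb) at (9.6,2.6) {$y_k$};
\node[st] (xb) at (9.6,0) {$x_k$};
\node (x0) at (1.3,4.1) {$x_0$};
\node (y0) at (2.6,4.1) {$y_0$};
\draw[->] (xa) -- node[below] {$1-q_k$} (xb);
\draw[->] (xa) -- node[pos=0.2,above] {$q_k$} (yb);
\draw[->] (ya) -- node[pos=0.85,above right] {$1-p_k$} (xb);
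\draw[->] (ya) -- node[above] {$p_k$} (s);
\draw[->,very thick] (s) -- node[below] {on} (c1);
\draw[->,very thick] (s) -- node[left] {off} (x0);
\draw[->,very thick] (s) -- node[right] {off} (y0);
\draw[->] (c1) -- node[below] {$\ep$} (dots);
\draw[->] (dots) -- node[below] {$\ep$} (c2);
\draw[->] (c2) -- node[above] {$\ep$} (yb);
\draw[->] (c1) to[bend right=30] (s);
\draw[->] (c2) to[bend right=35] node[above] {$1-\ep$} (s);
\end{tikzpicture}
\caption{Level $k$. The thick edges are the three actions of $s_k$.}
\label{fig:level}
\end{figure}

\paragraph{Perturbed parameters.}
Fix any perturbation of radius $\sigma$. From now on $p_k$ and $q_k$ denote the perturbed probabilities. The reward of $y_n$ is still positive, and
\begin{equation}\label{eq:pq}
0<q_k<p_k<1,\qquad q_k<\tfrac12,\qquad (1-p_k)q_k>\tfrac15 .
\end{equation}
Call the differences $p_k-q_k$ and the advancing probabilities on the delay paths the \emph{small factors}. Each is within $2\sigma=\ep/(5n)$ of $\ep$. Since $(1-\frac1{5n})^n\ge\frac45$ and $(1+\frac1{5n})^n\le(1-\frac1{5n})^{-n}\le\frac54$,
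\begin{equation}\label{eq:small}
\text{a product of $m\le n$ small factors lies in }\left[\tfrac45\ep^m,\ \tfrac54\ep^m\right].
\end{equation}
Let $\lambda_k$ be the product of the advancing probabilities on the delay path of $s_k$. The on action reaches $y_k$ with probability $\lambda_k$ and otherwise comes back to $s_k$. Its advantage is therefore
\begin{equation}\label{eq:on}
\lambda_k\bigl(\val(y_k)-\val(s_k)\bigr).
\end{equation}

\paragraph{Bits and gaps.}
Given a policy, we say that $s_k$ is \emph{on} and write $b_k=1$ if it selects its on action. Otherwise $s_k$ is \emph{off} and $b_k=0$. We write the bits as a string $b_n\cdots b_1$. The \emph{gaps} of the policy are
\[
g_k=\val(y_k)-\val(x_k),\qquad 0\le k\le n .
\]

\paragraph{Invariant.}
Every off state points to whichever of $x_0,y_0$ has the smaller value.

\paragraph{All-zero policy.}
Greedy PI starts from the policy in which every $s_k$ points to $x_0$.

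\subsection{Propositions}

The first proposition computes the gaps of an arbitrary policy.

\begin{proposition}\label{prop:gap}
For every policy and every $1\le k\le n$, the following hold.
\begin{enumerate}
\item[(a)] $g_{k-1}=\rho_kg_k$, where $\rho_k=p_k-q_k$ if $s_k$ is on, and $-q_k\le\rho_k\le-(1-p_k)q_k$ if $s_k$ is off.
\item[(b)] For each $u\in\{x_0,y_0\}$ we have $\val(y_k)-\val(u)=\theta g_k$ for some $0<\theta\le1$. If $s_k$ is off, then $\theta\ge1-q_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Levels $1,\dots,k$ contain no rewards, and they can be left only by moving to $x_k$ or $y_k$. For a state $u$ in these levels, let $h(u)$ be the probability of leaving through $y_k$. Then
\[
\val(u)=\val(x_k)+h(u)\,g_k,\qquad h(x_{k-1})=q_k,\qquad h(y_{k-1})=p_k\,h(s_k).
\]
So we may take $\rho_k=p_kh(s_k)-q_k$ and $\theta=1-h(u)$. Every path from $x_0$ or $y_0$ meets $x_{k-1}$ or $y_{k-1}$ before leaving, and hence
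\[
h(x_0),\ h(y_0)\ \le\ \max\{q_k,\ p_kh(s_k)\}\ <\ 1 .
\]
If $s_k$ is on, then $h(s_k)=1$. If $s_k$ is off, then $h(s_k)$ equals $h(x_0)$ or $h(y_0)$, so it is at most this maximum. As $p_k<1$, this forces $0\le h(s_k)\le q_k$, and the maximum equals $q_k$. Both claims follow.
\end{proof}

Since $g_n>0$, no gap is zero, and
\begin{equation}\label{eq:sign}
g_k>0\quad\Longleftrightarrow\quad b_n\cdots b_{k+1}\text{ contains an even number of zeros.}
\end{equation}
In particular $g_0>0$ under the all-zero policy, so that policy satisfies the invariant.

The second proposition describes an iteration of Greedy PI purely in terms of the bit string.

\begin{proposition}\label{prop:step}
Let $\pi$ satisfy the invariant and have bits $b_n\cdots b_1$, and let $\pi'$ be the next policy. Then $s_k$ is on in $\pi'$ if and only if
\begin{enumerate}
\item[(i)] the number of zeros to the left of $b_k$ is even, and
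\item[(ii)] either $b_k=1$, or there is at most one zero to the right of $b_k$.
\end{enumerate}
If the numbers of zeros in $\pi$ and $\pi'$ have different parity, then $\pi'$ satisfies the invariant.
\end{proposition}

\begin{proof}
By \eqref{eq:sign}, condition (i) says that $g_k>0$.

Suppose that $s_k$ is on. Then $\val(s_k)=\val(y_k)$, so by Proposition~\ref{prop:gap}(b) the advantages of both off actions have the sign of $-g_k$. Thus $s_k$ stays on if $g_k>0$, and it moves to the better of $x_0,y_0$ if $g_k<0$.

Suppose that $s_k$ is off. By the invariant, its other off action has advantage $|g_0|>0$. By \eqref{eq:on}, Proposition~\ref{prop:gap}(b) and \eqref{eq:pq}, its on action has advantage
\[
A=\lambda_k\theta g_k,\qquad \tfrac12<\theta\le1 .
\]
So $s_k$ turns on if $A>|g_0|$, and it moves to the better of $x_0,y_0$ if $A<|g_0|$. The latter happens whenever $g_k<0$. Now let $g_k>0$, and let $z\ge1$ be the number of zeros in $b_k\cdots b_1$. We must show that $A>|g_0|$ if $z\le2$, and that $A<|g_0|$ if $z\ge3$.

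For $k=1$ we have $z=1$ and $A>g_1/2>|g_0|$. For $k\ge2$, put $U=\ep^{k-2}g_k$. Since $\lambda_k$ is a product of $k-2$ small factors, \eqref{eq:small} gives
\[
\tfrac25U<A\le\tfrac54U .
\]
By Proposition~\ref{prop:gap}(a) and \eqref{eq:pq}, the ratio $|g_0|/g_k$ is a product of $k-z$ small factors and of $z$ numbers between $\frac15$ and $\frac12$. Therefore
\[
\tfrac45\cdot5^{-z}\ep^{2-z}\,U\ \le\ |g_0|\ \le\ \tfrac54\cdot2^{-z}\ep^{2-z}\,U .
\]
Both bounds increase with $z$. For $z\le2$ we get $|g_0|\le\frac5{16}U<A$, and for $z\ge3$ we get $|g_0|\ge\frac85U>A$.

In all cases, a state that is off in $\pi'$ points to the better of $x_0,y_0$ under $\pi$. If the parity of the number of zeros changes, then $g_0$ changes sign by \eqref{eq:sign}, and this target is the worse of the two under $\pi'$.
\end{proof}

The third proposition shows that this rule is a binary counter in which every digit is written twice.

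\begin{proposition}\label{prop:count}
Suppose that the invariant holds and the bits are $w\,00\,1^{2m}$, where $m\ge0$ and $w$ is a concatenation of blocks $00$ and $11$. Then the next two iterations are
\[
w\,00\,1^{2m}\ \longrightarrow\ w\,10\,1^{2m}\ \longrightarrow\ w\,11\,0^{2m},
\]
and the invariant holds after each of them.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop:step}. The prefix $w$ changes in neither iteration. Its ones satisfy (i) and (ii). In each of its blocks $00$, the second zero violates (i). The first zero violates (ii), because its partner and at least one zero after $w$ lie to its right.

\emph{Phase 1.} In $w\,00\,1^{2m}$, the first zero after $w$ satisfies (i) and (ii), and the second violates (i). The trailing ones satisfy both conditions. The result is $w\,10\,1^{2m}$. The number of zeros is now odd, so the invariant holds.

\emph{Phase 2.} In $w\,10\,1^{2m}$, both bits of the block $10$ satisfy (i) and (ii), and the trailing ones violate (i). The result is $w\,11\,0^{2m}$. The number of zeros is even again, so the invariant holds.
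\end{proof}

For example, the run for $n=4$ is $0000\to0010\to0011\to1011\to1100\to1110\to1111$.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
Let $n\ge2$ be even. The MDP $M_n$ has $N=(n^2+3n+6)/2$ states, at most three actions per state, and all parameters in $[0,1]$. After any perturbation of radius $1/(2500n)$, Greedy PI started at the all-zero policy takes exactly
\[
2^{n/2+1}-2\ \ge\ 2^{\sqrt{N/2}}-2
\]
iterations to reach the optimal policy under the total reward criterion. The radius is at least $1/(4000\sqrt N)$, and for $n\ge5000$ it is at least $1/N$.
\end{theorem}

\begin{proof}
Read the blocks $00$ and $11$ as the digits 0 and 1 of a binary number with $n/2$ digits. The all-zero policy satisfies the invariant and represents 0. By Proposition~\ref{prop:count}, every two iterations add 1 to this number and preserve the invariant. After $2(2^{n/2}-1)$ iterations all states $s_k$ are on, and by Proposition~\ref{prop:step} the algorithm stops. The bounds in terms of $N$ follow from $n^2/2\le N\le(n+2)^2/2$.
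\end{proof}

The passage to average reward is the standard one \cite{Fearnley,CY}. Give the sink a self-loop with reward 0. Under every policy it is the only recurrent state, so all gains are 0 and the bias equals $\val$. Greedy PI then makes the same switches under both criteria.

\begin{corollary}\label{cor:avg}
With this self-loop added, Theorem~\ref{thm:main} holds under the average reward criterion.
\end{corollary}

\section{Lower bounds under the reachability criterion}\label{sec:reach}

Delete the action of $y_n$ and make $y_n$ the target. The probability of reaching the target is the total reward in $M_n$ when the reward of $y_n$ is 1. This gives the smoothed bound for reachability at once.

\begin{corollary}\label{cor:reach}
With $y_n$ as the target, Theorem~\ref{thm:main} holds under the reachability criterion.
\end{corollary}

Without perturbations, the delay paths are unnecessary. Let the on action move to $y_k$ with probability $\lambda_k$ and otherwise stay at $s_k$. This changes no value or appeal at the remaining $3n+2$ states. We thus recover the worst-case bound of \cite[Theorem 4]{CY}, now with three actions per state.

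\begin{corollary}
There are reachability MDPs with $N$ states and at most three actions per state on which Greedy PI takes $2^{\Omega(N)}$ iterations.
\end{corollary}

\section{A smoothed lower bound for constant perturbations}\label{sec:constant}

The radius in Theorem~\ref{thm:main} has order $1/n$ only because of \eqref{eq:small}. We can avoid that estimate by ordering the bits with a stochastic version of Friedmann's deceleration lane \cite{Friedmann}. The price is a larger number of actions.

\subsection{Construction}

The MDP $M'_n$ is obtained from $M_n$ by three changes.
\begin{itemize}
\item We take $p_k=\frac12$ and $q_k=\frac14$. Every delay path has $7n$ states, each advancing with probability $\frac12$.
\item We add a \emph{lane} to level 1. Write $\ell_0=y_0$ and $t_0=x_0$. For $1\le j\le n$, a new state $\ell_j$ has two deterministic actions, to $x_0$ and to $\ell_{j-1}$. A new state $t_j$ has one action, which moves to $\ell_{j-1}$ or $t_{j-1}$ with probability $\frac12$ each.
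\item For even $k$, the off actions of $s_k$ move to $t_0,\dots,t_k$. For odd $k$, the only off action moves to $t_0$.
\end{itemize}
There are $N=7n^2+5n+2$ states. In the all-zero policy, every $s_k$ and every $\ell_j$ with $j\ge1$ points to $x_0$.

Fix a perturbation of radius $\frac1{20}$. From a lane state $u$ the process reaches $x_0$ or $y_0$ without reward. Hence $\val(u)=\val(x_0)+\mu(u)g_0$, where $\mu(u)$ is the probability that $y_0$ comes first. In the proof of Proposition~\ref{prop:gap}, $h(u)$ is likewise a convex combination of $h(x_0)$ and $h(y_0)$. So that proposition holds with the same proof, with (b) extended to all lane states, and \eqref{eq:sign} holds as well.

Now $|\rho_k|\ge\min\{0.15,\ 0.45\cdot0.2\}>\frac1{12}$ and $\lambda_k\le0.55^{7n}<36^{-n}$. By \eqref{eq:on} and Proposition~\ref{prop:gap}, we obtain two facts.
\begin{enumerate}
\item[(F1)] If $s_k$ is on, the advantage of each off action has the sign of $-g_k$.
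\item[(F2)] If $s_k$ is off, the advantage of the on action has the sign of $g_k$, and its absolute value is at most $\lambda_k|g_k|<3^{-n}|g_0|$.
\end{enumerate}
We say that the lane is at \emph{stage} $\tau\in\{0,\dots,n\}$ if $\ell_j$ points to $\ell_{j-1}$ for $1\le j\le\tau$, and to $x_0$ for $j>\tau$.

\begin{proposition}\label{prop:lane}
Let the lane be at stage $\tau$, and let $\tau'=\min\{\tau+1,n\}$. The sequence $0=\mu(t_0),\mu(t_1),\dots,\mu(t_n)$ increases in steps of at least $3^{-n}$ up to index $\tau'$. After that it decreases strictly and stays positive. One iteration takes the lane to stage $\tau'$ if $g_0>0$, and to stage 0 if $g_0<0$.
\end{proposition}

\begin{proof}
We have $\mu(\ell_j)=1$ for $j\le\tau$ and $\mu(\ell_j)=0$ for $j>\tau$. Let $\alpha_j\in[0.45,0.55]$ be the probability of moving from $t_j$ to $\ell_{j-1}$. For $1\le j\le\tau'$ we get $\mu(t_j)-\mu(t_{j-1})=\alpha_j\prod_{i<j}(1-\alpha_i)\ge3^{-n}$. For $j>\tau'$ we get $\mu(t_j)=(1-\alpha_j)\mu(t_{j-1})$. If $g_0>0$, the only lane state with an action of positive advantage is $\ell_{\tau+1}$, when it exists. If $g_0<0$, the lane states with such an action are $\ell_1,\dots,\ell_\tau$.
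\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{thm:constant}
Let $n\ge2$ be even. After any perturbation of $M'_n$ of radius $\frac1{20}$, Greedy PI started at the all-zero policy takes at least $2^{n/2}=2^{\Omega(\sqrt N)}$ iterations. This holds under the total reward, average reward and reachability criteria.
\end{theorem}

\begin{proof}
It suffices to treat total reward, as the arguments for Corollaries~\ref{cor:avg} and~\ref{cor:reach} apply unchanged. For a string $b$ of blocks $00$ and $11$, let $\pi(b,\tau)$ be the policy with bits $b$ in which the lane is at stage $\tau$ and every off state of even index points to $t_\tau$. The all-zero policy is $\pi(0^n,0)$. Let $b=w\,00\,1^{K-2}$, so that $K$ is the smallest even index of an off state. We follow the run from $\pi(b,0)$.

\emph{Phase 1.} Consider $\pi(b,\tau)$ with $\tau\le K$. By \eqref{eq:sign}, we have $g_0>0$, and $g_k<0$ holds exactly at the off states of odd index. By (F1) and (F2), neither these states nor the on states switch. An off state of even index $k>\tau$ moves to $t_{\tau+1}$, by Proposition~\ref{prop:lane} and (F2). So $\pi(b,\tau)$ is followed by $\pi(b,\tau+1)$ while $\tau<K$. When $\tau=K$, the state $s_K$ already uses its best off action, so it turns on.

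\emph{Phase 2.} The bits are now $w\,10\,1^{K-2}$, so $g_0<0$ and $t_0$ is the unique best state among the $t_j$. If $w$ contains off states of even index, then they point to $t_{K+1}$ and the lane is at stage $K+1$. They move to $t_0$, whose advantage is at least $3^{-n}|g_0|$. The other states of $w$ and $s_K$ do not switch, by (F1) and (F2). Since $g_{K-1}>0$, the state $s_{K-1}$ turns on. For $1\le k\le K-2$ we have $g_k<0$, so $s_k$ moves to $t_0$. The lane returns to stage 0, and the new policy is $\pi(w\,11\,0^{K-2},0)$.

The counter is thus incremented $2^{n/2}-1$ times, and each increment takes $K+2\ge4$ iterations.
\end{proof}

\section{Conclusion}

The smoothed lower bound for Greedy PI follows from one multiplicative recurrence and a rule that counts zeros. The same mechanism gives a better exponent, covers reachability, and extends to constant perturbations.

Some questions remain. The delay paths contain all but $O(n)$ of our states. Can they be shared among the levels, so as to give a smoothed lower bound of $2^{\Omega(N)}$? Can a constant perturbation radius be combined with a constant number of actions per state? Finally, our constructions, like that of \cite{CY}, rely on zero rewards staying zero. What happens when all rewards are perturbed while the transition graph is kept?

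\begin{thebibliography}{ACL26}

\bibitem[ACL26]{ACL}
A.~Asadi, K.~Chatterjee, and R.~Luo.
Algorithms with smoothed polynomial-time complexity for deterministic discounted-sum and mean-payoff games.
arXiv:2610.14150, 2026.

\bibitem[CY23]{CY}
M.~Christ and M.~Yannakakis.
The smoothed complexity of policy iteration for Markov decision processes.
In \emph{Proc.\ STOC}, 2023. Numbering follows arXiv:2212.00083.

\bibitem[Fea10]{Fearnley}
J.~Fearnley.
Exponential lower bounds for policy iteration.
In \emph{Proc.\ ICALP}, 2010. arXiv:1003.3418.

\bibitem[Fri09]{Friedmann}
O.~Friedmann.
An exponential lower bound for the parity game strategy improvement algorithm as we know it.
In \emph{Proc.\ LICS}, 2009.

\bibitem[How60]{Howard}
R.~A. Howard.
\emph{Dynamic Programming and Markov Processes}.
MIT Press, 1960.

\bibitem[LS26]{LS}
B.~Loff and M.~Skomra.
Smoothed analysis of policy iteration and value iteration for deterministic discounted and mean-payoff games played on any graph.
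arXiv:2610.22149, 2026.

\bibitem[MC94]{MC}
M.~Melekopoglou and A.~Condon.
On the complexity of the policy improvement algorithm for Markov decision processes.
\emph{ORSA Journal on Computing}, 6(2):188--192, 1994.

\bibitem[Put94]{Puterman}
M.~L. Puterman.
\emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}.
Wiley, 1994.

\bibitem[ST04]{ST}
D.~A. Spielman and S.-H. Teng.
Smoothed analysis of algorithms: Why the simplex algorithm usually takes polynomial time.
\emph{Journal of the ACM}, 51(3):385--463, 2004.

\bibitem[Ye11]{Ye}
Y.~Ye.
The simplex and policy-iteration methods are strongly polynomial for the Markov decision problem with a fixed discount rate.
\emph{Mathematics of Operations Research}, 36(4):593--603, 2011.

\bibitem[ZY26]{ZY}
H.~Zhong and Y.~Ye.
Policy iteration is not polynomial for deterministic Markov decision processes: The price of algorithmic anarchy.
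arXiv:2609.40147, 2026.

\end{thebibliography}

\end{document}
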